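\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ann}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Jordan Forms of the Meridian Maps]
{Jordan Forms of the Meridian Maps in the Homfly Skein of the Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
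Morton and Hadji proved that the two meridian maps on the Homfly skein of the
annulus have distinct eigenvalues when the parameters are generic. We determine
the Jordan form of these maps over every field and for all admissible
parameters. At roots of unity they are no longer diagonalizable, and their
Jordan blocks are given by one product formula. In characteristic zero we show
that no decoration of the meridian produces a larger Jordan type, and we find
the resulting form of the Homfly polynomials of generalized Hopf links.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{MH} Morton and Hadji study the maps $\varphi$ and $\bar\varphi$ which
encircle a diagram in the annulus by a meridian loop. They prove that for
generic parameters $s,v$ the eigenvalues of each map are distinct, and apply
this to the generalized Hopf links of Chan \cite{Chan}. The eigenvectors have
since been found explicitly \cite{HM}, as have the eigenvalues of decorated
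meridians and the invariants of the decorated Hopf link \cite{ML,MS,MM}.

This theory requires the elements $s^k-s^{-k}$ to be invertible. When $s^2$ is a
root of unity the skein and the meridian maps still exist, but eigenvalues
collide and eigenvectors acquire poles. For closed braids, the leading term of
these poles was recently identified by Kononov and Morozov \cite{KM}. To our
knowledge the Jordan form has not been determined.

In Theorem~\ref{thm:main} we find it, over every field and for all admissible
$s$ and $v$. The skein splits into pieces indexed by two cores and two weights.
The cores determine the eigenvalue, and the weights determine the Jordan blocks
through formula \eqref{eq:tau} below. The same proof gives the Jordan form of
the sum of the Murphy operators on the centre of any Hecke algebra of type $A$.
Section~\ref{sec:hopf} treats decorated meridians and generalized Hopf links.

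\subsection*{The Homfly skein}
Let $K$ be a field. We call $s,v\in K^\times$ \emph{admissible} if
$z=s-s^{-1}$ is non-zero. We use the framed relations of \cite{MH}: a positive
crossing minus a negative crossing is $z$ times their smoothing, a positive curl
contributes $v^{-1}$, and a trivial loop contributes $\delta=(v^{-1}-v)/z$. The
Homfly polynomial $P$ takes the value $1$ on the empty diagram.

\begin{nota}
Put $q=s^2$, $\{k\}=s^k-s^{-k}$ and $[k]=s^{k-1}+s^{k-3}+\dots+s^{1-k}$. Let $e$
be the least positive integer with $1+q+\dots+q^{e-1}=0$ in $K$, or $\infty$ if
there is none. For $q\ne1$ this is the order of $q$. When $e<\infty$, let $r$ be
the number of elements in the subfield of $K$ generated by $q$. In
characteristic zero $r=\infty$, and then $r$ divides no positive integer.
\end{nota}

\subsection*{Cores and quotients}
For a partition $\lambda$ write $C_\lambda(q)=\sum_{(i,j)\in\lambda}q^{j-i}$ and
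$\beta(\lambda)=\{\lambda_j-j:j\ge1\}$. Let $e<\infty$. For $0\le i<e$ there are
a unique partition $\lambda^{(i)}$ and a unique integer $\gamma_i$ with
\[
\{a\in\Z:ea+i\in\beta(\lambda)\}=\beta(\lambda^{(i)})+\gamma_i .
\]
The tuple $(\lambda^{(i)})$ is the \emph{quotient} of $\lambda$, and
$w=\sum|\lambda^{(i)}|$ is its \emph{weight}. The \emph{core} $\kappa$ of
$\lambda$ is the partition with the same $\gamma_i$ and empty quotient. We have
$|\lambda|=|\kappa|+ew$, and partitions correspond bijectively to pairs of a core
and a quotient. The cores are the partitions with no hook length divisible by
$e$. See \cite[I.1, Example 8]{Mac}.

\subsection*{Jordan types}
The \emph{type} of a nilpotent map is the formal sum of its Jordan blocks, where
$J_a$ denotes a block of size $a$. The product of the types of $N$ and $N'$ is
defined to be the type of $N\otimes1+1\otimes N'$. This gives a commutative ring
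with identity $J_1$. In characteristic zero
\[
J_aJ_b=J_{a+b-1}+J_{a+b-3}+\dots+J_{|a-b|+1},
\]
and in positive characteristic the product is computed in \cite{II}. For
$e<\infty$ define types $\tau_0,\tau_1,\dots$ by
\begin{equation}\label{eq:tau}
\sum_{w\ge0}\tau_wu^w=
\prod_{\substack{k\ge1\\ r\nmid k}}
\frac{J_1+J_2u^k+J_3u^{2k}+\cdots}{(1-u^k)^{e-2}}\;
\prod_{\substack{k\ge1\\ r\mid k}}\frac1{(1-u^k)^{e}} .
\end{equation}
We shall prove that on a piece of the skein with weights $w,w'$ each meridian
map is a scalar plus a nilpotent map of type $\tau_w\tau_{w'}$.

\section{The Skein of the Annulus}\label{sec:skein}

In this section $s$ and $v$ are indeterminates and
$R=\Z[s^{\pm1},v^{\pm1},z^{-1}]$. A subscript on a module indicates a change of
coefficients. By Turaev's theorem \cite{Tur} the skein $\ann_R$ of the annulus is
the polynomial algebra on elements $A_k$, $k\ne0$. Here $A_k$ is the closure of
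the braid $\sigma_{|k|-1}\cdots\sigma_1$, oriented counter-clockwise for $k>0$
and clockwise for $k<0$. The skein over $K$ is $\ann_K=K\otimes_R\ann_R$.

Put $\cA=\Z[s^{\pm1}][A_1,A_2,\dots]$, with $\deg A_k=k$, and let $\cA^{(n)}$ be
its part of degree $n$. Then $\ann_R=\cA_R\otimes\cA_R$, with the clockwise
factor written first. The subspaces studied in \cite{MH} are
\[
\ann^{(n)}=1\otimes\cA^{(n)}\qquad\text{and}\qquad
\ann^{(n,p)}=\bigoplus_{j=0}^{\min(n,p)}\cA^{(n-j)}\otimes\cA^{(p-j)},
\]
and we take these formulae as their definitions over $R$ and over $K$.

Let $\Lambda$ be the ring of symmetric functions over $\Z$, with complete
symmetric functions $h_k$, power sums $p_k$ and Schur functions $Q_\lambda$. Put
$H(u)=\sum_{k\ge0} h_ku^k$. Write $f^\perp$ for the adjoint of multiplication by
$f$, the $Q_\lambda$ being orthonormal. Then $p_k^\perp=k\,\partial/\partial p_k$
and $p_k^\perp H(u)=u^kH(u)$. We use three known facts.

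\smallskip
(a) There is an identification $\cA_{\Q(s)}=\Lambda_{\Q(s)}$ in which
$Q_\lambda$ is the closure of the Hecke algebra idempotent indexed by $\lambda$
\cite{Luk}, and in which \cite{Mor}
\begin{equation}\label{eq:A}
A(u):=1+z\sum_{k\ge1}A_ku^k=\frac{H(su)}{H(s^{-1}u)}
=\exp\sum_{k\ge1}\frac{\{k\}}{k}p_ku^k .
\end{equation}

(b) Over $\Q(s,v)$ the skein has a basis $Q_{\lambda,\mu}$ of eigenvectors of
$\varphi$ and $\bar\varphi$, with respective eigenvalues \cite{MH}
\[
t_{\lambda,\mu}=\delta+z\bigl(v^{-1}C_\mu(q)-vC_\lambda(q^{-1})\bigr),
\qquad \bar t_{\lambda,\mu}=t_{\mu,\lambda}.
\]
The determinant for $Q_{\lambda,\mu}$ in \cite{HM} is Koike's universal character
$\sum_\rho(-1)^{|\rho|}Q_{\lambda/\rho}\otimes Q_{\mu/\rho'}$ \cite{Koi}. By the
dual Cauchy identity this says that
\[
Q_{\lambda,\mu}=\Theta(Q_\lambda\otimes Q_\mu),\qquad
\Theta=\exp\Bigl(-\sum_{k\ge1}\frac1k\,p_k^\perp\otimes p_k^\perp\Bigr).
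\]

(c) Closure identifies $\cA^{(n)}$ with $H_n/[H_n,H_n]$, where $H_n$ is the Hecke
algebra over $\Z[s^{\pm1}]$; this follows from \cite[\S8.2]{GP} and Turaev's
theorem. The Murphy operators $M(j)\in H_n$ give braids $T(j)=1+zM(j)$, and the
central element $\sum_jT(j)^m$ acts by $C_\lambda(q^m)$ in the irreducible
representation $\lambda$ \cite{AM,Mor}.

\smallskip
Define operators $M_m$, for integers $m\ne0$, and $L$ by
\[
M_mQ_\lambda=C_\lambda(q^m)Q_\lambda,\qquad
LQ_\lambda=L_\lambda Q_\lambda,\qquad
L_\lambda=\frac{C_\lambda(q)-|\lambda|}{q-1}\in\Z[q^{\pm1}].
\]
By (c) they are induced by $\sum T(j)^m$ and $s^{-1}\sum M(j)$. They therefore
preserve $\cA$ and can be specialized.

The first lemma is the Schur function case of the vertex operator formula for
Macdonald's difference operator \cite{AMOS}. We include the short proof.

\begin{lem}\label{lem:vertex}
Write $A(u)=\sum_{k\ge0} a_ku^k$. Then $z^2M_1=\sum_{k\ge1}a_ka_k^\perp$.
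\end{lem}

\begin{proof}
Restrict to variables $x_1,\dots,x_n$ with $n\ge|\lambda|$. Then
$\sum_{k\ge0}a_ka_k^\perp Q_\lambda$ is the constant term in the expansion at
$u=0$ of
\[
\prod_i\frac{1-q^{-1}ux_i}{1-ux_i}\cdot
Q_\lambda\big|_{p_k\mapsto p_k+(q^k-1)u^{-k}} .
\]
Taking residues at $u=\infty$ and $u=1/x_i$, we find that it equals
\[
q^{-n}\Bigl(Q_\lambda+(q-1)\sum_i\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}\,
Q_\lambda(x_1,\dots,qx_i,\dots,x_n)\Bigr).
\]
The expression for $Q_\lambda$ as a ratio of alternants shows that the sum over
$i$ is $\sum_iq^{\lambda_i+n-i}Q_\lambda$. The whole expression is thus
$Q_\lambda$ times $1+(q-1)\sum_iq^{-i}(q^{\lambda_i}-1)=1+z^2C_\lambda(q)$.
\end{proof}

The second lemma separates the two orientations without introducing
denominators.

\begin{lem}\label{lem:theta}
The map $\Theta$ is an automorphism of each $\ann_R^{(n,p)}$, and
\begin{align*}
\Theta^{-1}\varphi\,\Theta&=\delta+z\,(v^{-1}\,1\otimes M_1-v\,M_{-1}\otimes1),\\
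\Theta^{-1}\bar\varphi\,\Theta&=\delta+z\,(v^{-1}M_1\otimes1-v\,1\otimes M_{-1}).
\end{align*}
\end{lem}

\begin{proof}
We have $p_k^\perp A(u)=\{k\}u^kA(u)$ and $\{k\}^2=q^k-2+q^{-k}$. Hence $\Theta$
multiplies the series $\prod_iA(u_i)\otimes\prod_jA(u'_j)$ by
\[
\prod_{i,j}\frac{(1-qu_iu'_j)(1-q^{-1}u_iu'_j)}{(1-u_iu'_j)^2},
\]
which is an invertible power series over $R$. The coefficients of the former
series span $\ann_R$, so $\Theta^{\pm1}$ preserve $\ann_R$. Each term of
$\Theta^{\pm1}$ lowers the two degrees equally, so they preserve
$\ann_R^{(n,p)}$. The two identities hold over $\Q(s,v)$ by (b), and hence on the
free module $\ann_R$.
\end{proof}

\section{Subspaces of $\ann$ at a Root of Unity}

\subsection{The subspace $\ann^{(n)}$}
In this subsection $K$ is a field and $s\in K^\times$ has $e<\infty$. Only
$\cA_K$ is involved, so we may allow $q=1$, in which case $e$ is the
characteristic. We first show that $M_m$ and $L$ become derivations, up to
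scalars, once $\cA_K$ is written as a sum of copies of a polynomial algebra.

\begin{defn}
Let $\cF=K[b_k,f_{i,k}:k\ge1,\ 1\le i<e]$, where $b_k$ and $f_{i,k}$ have degree
$k$, and let $\cF_w$ be its part of degree $w$. Put
\[
b(u)=\sum_{k\ge1}b_ku^k,\qquad B(u)=1+(1-q^{-1})b(u),\qquad
F_i(u)=1+\sum_{k\ge1}f_{i,k}u^k ,
\]
and $c_i=1+q+\dots+q^{i-1}$. Let $N$ and $N_m$ be the derivations of $\cF$ which
kill every $b_k$ and satisfy
\[
NF_i(u)=c_i\,b(u)F_i(u),\qquad
N_mF_i(u)=s^m(q^{mi}-1)\bigl(B(u)^m-1\bigr)F_i(u).
\]
\end{defn}

These derivations preserve degree, and $N_1=z(q-1)N$. We write $[\kappa]\cF$ for
a copy of $\cF$ labelled by the core $\kappa$.

\begin{prop}\label{prop:normal}
There is a linear isomorphism
\[
\cA_K^{(n)}\cong\bigoplus_{|\kappa|+ew=n}[\kappa]\cF_w
\]
under which $\{m\}M_m$ and $L$ preserve each summand and act on it by
\[
\{m\}M_m=\{m\}C_\kappa(q^m)+N_m,\qquad L=L_\lambda+N .
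\]
Here $\lambda$ is any partition with core $\kappa$ and weight $w$.
\end{prop}

\begin{proof}
We construct the isomorphism over the ring $R_e$ obtained from $\Z[s^{\pm1}]$ by
inverting all $[k]$ with $e\nmid k$. We then check the formulae at a complex root
of unity and transfer them to $K$. Until the last step $s$ is an indeterminate.

\smallskip
\emph{Step 1: new generators.}
Put $U(u)=\sum_{k\ge0}h_{ek}u^k$, and define $y_k,b_k\in\Lambda_{\Q(s)}$, of
degrees $k$ and $ek$, by
\[
y(u)=\frac{H(u)}{U(u^e)}=1+\sum_{e\nmid k}y_ku^k,\qquad
B(u)=\frac{U(q^eu)}{U(u)}=1+(1-q^{-1})\sum_{k\ge1}b_ku^k .
\]
By \eqref{eq:A},
\[
A(u)=B(s^{-e}u^e)\,\frac{y(su)}{y(s^{-1}u)}
=\Bigl(1+z\sum_ks^{-1-ek}b_ku^{ek}\Bigr)
\Bigl(1+\frac{z\sum_k[k]y_ku^k}{y(s^{-1}u)}\Bigr).
\]
So $A_k$ equals $[k]y_k$ if $e\nmid k$, and $s^{-1-k}b_{k/e}$ if $e\mid k$, plus a
polynomial over $\Z[s^{\pm1}]$ in those $y_j$ and $b_j$ which have lower degree.
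By induction the $y_k$ and $b_k$ freely generate $\cA_{R_e}$. With
$Y=\Z[y_k:e\nmid k]\subset\Lambda$ this reads
\begin{equation}\label{eq:split}
\cA_{R_e}=R_e[b_1,b_2,\dots]\otimes_\Z Y .
\end{equation}

Since $p_{ek}^\perp U(u)=u^kU(u)$, every $p_{ek}^\perp$ kills $y(u)$. Counting
dimensions gives $Y_\Q=\Q[p_k:e\nmid k]$. Also $\Lambda$ is the polynomial ring
$Y[h_e,h_{2e},\dots]$, so $\Lambda/Y$ has no torsion. Therefore $Y$ is exactly the
common kernel of the $p_{ek}^\perp$ on $\Lambda$.

\smallskip
\emph{Step 2: the isomorphism.}
Let a superscript $(i)$, $0\le i<e$, denote the $i$th factor of
$\Lambda^{\otimes e}$. We use the following form of Littlewood's decomposition.
There are signs $\epsilon_\lambda$, equal to $1$ on cores, such that the isometry
\[
\Psi:\Lambda\to\bigoplus_\kappa[\kappa]\Lambda^{\otimes e},\qquad
Q_\lambda\mapsto\epsilon_\lambda[\kappa]\,
Q_{\lambda^{(0)}}\otimes\dots\otimes Q_{\lambda^{(e-1)}},
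\]
carries multiplication by $p_{ek}$ to multiplication by $\sum_ip_k^{(i)}$; see
\cite[I.5, Example 24]{Mac}. (Write $Q_\lambda$ as a wedge product of vectors
indexed by $\beta(\lambda)$, so that $p_j$ acts by adding $j$ to one index at a
time. The map $\Psi$ sorts the factors by their residues modulo $e$.)

Put $F_i(u)=H^{(i)}(u)/H^{(0)}(u)=1+\sum_k f_{i,k}u^k$ for $1\le i<e$, and let
$S=\Z[f_{i,k}]$. Then $S_\Q=\Q[p_k^{(i)}-p_k^{(0)}]$, and $\Lambda^{\otimes e}$ is
the polynomial ring over $S$ on the $h_k^{(0)}$. As in Step 1, it follows that
$S$ is the common kernel of the operators $\sum_ip_k^{(i)\perp}$. An isometry
respects adjoints, so $\Psi(Y)=\bigoplus_\kappa[\kappa]S$. By \eqref{eq:split} we
obtain an isomorphism
\begin{equation}\label{eq:iso}
1\otimes\Psi:\ \cA_{R_e}\longrightarrow
\bigoplus_\kappa[\kappa]\,R_e[b_k,f_{i,k}],
\end{equation}
which has the stated effect on degrees.

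\smallskip
\emph{Step 3: a complex root of unity.}
Let $\xi\in\C$ be such that $\xi^2$ has order $e$. Let $\cR\subset\C(s)$ be the
local ring at $\xi$. It contains $R_e$ and $z^{-1}$, and its maximal ideal is
generated by $\sigma=\{e\}$. By \eqref{eq:A}, $\cA_\cR$ is generated by the
$\{k\}p_k$, that is, by the $p_k$ with $e\nmid k$ and the $\sigma p_{ek}$. Hence
$\Psi$ carries $\cA_\cR$ onto $\bigoplus_\kappa[\kappa]\cB$, where
\[
\cB=\cR\bigl[\sigma\bar p_k,\ p_k^{(i)}-p_k^{(0)}\bigr],\qquad
\bar p_k=\frac1e\sum_ip_k^{(i)} .
\]
All congruences below are modulo $\sigma$, in these lattices or in their
endomorphism rings. The elements $p_k^{(i)}-\bar p_k$ lie in $\cB$. The
derivations $p_k^{(i)\perp}$ preserve $\cB$ and send each $\sigma\bar p_j$ into
$\sigma\cB$.

We first identify $B(u)$. The series $W(u)=U(u)\exp(-\sum_k p_{ek}u^k/ek)$ is
killed by every $p_{ek}^\perp$, so its coefficients lie in $Y_\Q$. Thus
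$W(q^eu)/W(u)\equiv1$, and $\Psi$ carries multiplication by $B(u)$, modulo
$\sigma$, to multiplication by
\[
G(u)=\exp\sum_{k\ge1}\frac{q^{ek}-1}{k}\,\bar p_ku^k .
\]
Identify $\cB/\sigma\cB$ with $\C[b_k,f_{i,k}]$ by setting $G(u)=B(u)$. Then the
reduction of $\Psi$ is the specialization of \eqref{eq:iso} at $s=\xi$.

Next we calculate $M_m$. Adding a cell of content $c$ to $\lambda^{(i)}$ adds to
$\lambda$ a border strip with contents $e(c+\gamma_i)+i-j$, $0\le j<e$. So
\begin{equation}\label{eq:content}
C_\lambda(q^m)=C_\kappa(q^m)+s^{m(1-e)}\frac{\{em\}}{\{m\}}
\sum_iq^{m(e\gamma_i+i)}C_{\lambda^{(i)}}(q^{em}).
\end{equation}
Define $a_{i,k}\in\cB$ by
$\sum_ka_{i,k}u^k=\exp\sum_k\{emk\}p_k^{(i)}u^k/k$. Apply
Lemma~\ref{lem:vertex} in each factor, with $s^{em}$ in place of $s$. On
$[\kappa]\cB$ we get the exact formula
\begin{equation}\label{eq:exact}
\{m\}\bigl(M_m-C_\kappa(q^m)\bigr)=s^{m(1-e)}\sum_iq^{m(e\gamma_i+i)}
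\sum_{k\ge1}a_{i,k}\,\frac{a_{i,k}^\perp}{\{em\}} .
\end{equation}
Now $a_{i,k}^\perp$ differs from $\{emk\}p_k^{(i)\perp}/k$ by $\sigma^2$ times an
endomorphism of $\cB$, and $\{emk\}/\{em\}\equiv ks^{em(k+1)}$. Therefore
\[
a_{i,k}^\perp/\{em\}\equiv s^{em(k+1)}p_k^{(i)\perp}.
\]
Moreover $q^{emk}-1$ differs from $m(q^{ek}-1)$ by a multiple of $\sigma^2$, so
\[
\sum_ks^{emk}a_{i,k}u^k=\exp\sum_k\frac{q^{emk}-1}{k}\,p_k^{(i)}u^k
\equiv G(u)^m .
\]
Writing $B(u)^m=\sum_kB_{m,k}u^k$, we see that \eqref{eq:exact} reduces to the
derivation
\[
s^m\sum_{j=0}^{e-1}q^{mj}\sum_{k\ge1}B_{m,k}\,p_k^{(j)\perp}
\]
of $\cB/\sigma\cB$. It kills each $b_k$. Since
$\sum_jq^{mj}p_k^{(j)\perp}F_i(u)=(q^{mi}-1)u^kF_i(u)$, it is $N_m$.

At $s=\xi$ we have $C_\lambda(q)=C_\kappa(q)$, by \eqref{eq:content}. The formula
for $L$ now follows from $M_1=n+(q-1)L$ and $N_1=z(q-1)N$, since $z(q-1)\neq0$
at $\xi$.

\smallskip
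\emph{Step 4: the field $K$.}
The given $s\in K$ is a root of $1+x^2+\dots+x^{2e-2}$, and hence of one of its
monic irreducible factors $g\in\Z[x]$. Let $\xi$ be a complex root of $g$. The
order $d$ of $\xi^2$ exceeds $1$ and divides $e$. As $g$ divides
$1+x^2+\dots+x^{2d-2}$, the minimality of $e$ gives $d=e$.

The elements $[k]$ with $e\nmid k$ are non-zero in $K$, so there is a
homomorphism $R_e\to K$. It factors through $R_e/(g)$, which is the image of
$R_e$ in $\C$ under $s\mapsto\xi$. In the basis given by \eqref{eq:iso}, both
sides of each asserted formula are matrices over $R_e$. They agree in $R_e/(g)$ by
Step 3, and so they agree in $K$.
\end{proof}

\begin{rem}
For prime $e$ the ring $Y$ is the ring of projective characters of the symmetric
groups, whose polynomial generators are studied by P\'erennou \cite{Per}. Step 3
is modelled on the passage between the principal and homogeneous realizations of
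the basic representation of an affine Lie algebra \cite{LW,FK}.
\end{rem}

\begin{prop}\label{prop:type}
The derivation $N$ is nilpotent on $\cF_w$, and its type is $\tau_w$.
\end{prop}

\begin{proof}
We may take $K$ algebraically closed. Identify $K[f_{i,k}]$ with
$\Lambda_K^{\otimes(e-1)}$ by regarding $f_{i,k}$ as the $k$th complete symmetric
function of the $i$th factor. Let $\pi_{i,k}$ be the corresponding power sum, and
put $x_k=\sum_ic_i\pi_{i,k}$. Then $N=\sum_kb_kx_k^\perp$.

A matrix is similar to its transpose. We use the bilinear form in which the
products of Schur functions with monomials in the $b_k$ are orthonormal, and
replace $N$ by
\[
N^T=\sum_kx_k\partial_k .
\]
Here $\partial_k$ divides a monomial by $b_k$ if possible, and kills it otherwise.

We claim that the $x_k$ with $r\nmid k$ are powers of distinct members of a
system of homogeneous polynomial generators of $K[f_{i,k}]$. In characteristic
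zero this is clear, since the $\pi_{i,k}$ are such a system and $c_1=1$.

In characteristic $\ell>0$, Newton's identities show that the $\pi_{i,k}$ with
$\ell\nmid k$, together with the $f_{i,k}$ with $\ell\mid k$, are such a system.
Also $\pi_{i,\ell k}=\pi_{i,k}^\ell$, so
\begin{equation}\label{eq:frob}
x_{\ell^ak}=\Bigl(\sum_ic_i^{1/\ell^a}\pi_{i,k}\Bigr)^{\ell^a}.
\end{equation}
The $c_i$ have the same $\FF_\ell$-span as $1,q,\dots,q^{e-2}$, namely $\FF_r$.
The maps $c\mapsto c^{1/\ell^a}$ with $1\le\ell^a<r$ are distinct automorphisms of
$\FF_r$, and so are linearly independent over $K$. Hence the vectors
$(c_i^{1/\ell^a})_i$, for $1\le\ell^a<r$, are linearly independent. This proves
the claim. Since $c_i^r=c_i$, we also have $x_{rk}=x_k^r$.

By the claim, $K[f_{i,k}]=K[x_k:r\nmid k]\otimes\Omega$ as a graded module over
the polynomial ring $K[x_k:r\nmid k]$, where the space $\Omega$ has Hilbert series
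\begin{equation}\label{eq:omega}
\prod_{r\nmid k}(1-u^k)^{2-e}\prod_{r\mid k}(1-u^k)^{1-e}.
\end{equation}
Thus $\cF$ is the tensor product of $\Omega$ and the spaces
$D_k=K[x_k,b_k,b_{rk},b_{r^2k},\dots]$, $r\nmid k$. The map $N^T$ is the sum over
these $k$ of the operators $\sum_{a\ge0}x_k^{r^a}\partial_{r^ak}$, each acting in
its own factor $D_k$. In characteristic zero only the terms with $a=0$ are
present.

Setting $x_k=1$ identifies the part of $D_k$ of degree $kj$ with the span of the
monomials in $b_k,b_{rk},\dots$ of degree at most $kj$. The operator becomes the
transpose of multiplication by $b_k+b_{rk}+b_{r^2k}+\cdots$ on the algebra
\[
K[b_k,b_{rk},b_{r^2k},\dots]\big/(\text{monomials of degree}>kj).
\]
The substitution $b_k\mapsto b_k+b_{rk}+b_{r^2k}+\cdots$, fixing the other
variables, is an automorphism of this algebra. So the operator has the same type
as multiplication by $b_k$. That map has one block $J_{j-d+1}$ for each monomial
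of degree $kd\le kj$ in $b_{rk},b_{r^2k},\dots$. The generating function of types
for $D_k$ is therefore
\[
(J_1+J_2u^k+J_3u^{2k}+\cdots)\prod_{a\ge1}(1-u^{r^ak})^{-1}.
\]
The product of these series with \eqref{eq:omega} is \eqref{eq:tau}.
\end{proof}

The centre of $H_n$ consists of the symmetric polynomials in the Murphy operators
\cite{FG}; see \cite{HMSW} for the cyclotomic case and the relation with quiver
varieties. We can now describe the action of the first of these polynomials.

\begin{cor}
Multiplication by $\sum_jM(j)$ on the centre of $K\otimes H_n$ is a direct sum,
over the pairs $(\kappa,w)$ with $|\kappa|+ew=n$, of maps of the form $sL_\lambda$
plus a nilpotent map of type $\tau_w$. In particular this holds, with $s=1$ and
$e=r=\ell$, for the sum of the transpositions in the centre of $\FF_\ell S_n$.
\end{cor}

\begin{proof}
The Hecke algebra is symmetric \cite[\S8.1]{GP}. By (c) its centre is therefore
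dual to $\cA_K^{(n)}$, and the map in question is the transpose of $sL$.
\end{proof}

\subsection{The subspace $\ann^{(n,p)}$}
From now on $s$ and $v$ are admissible. When $e<\infty$, for cores $\kappa,\nu$
and integers $w,w'\ge0$ we put
\[
V(\kappa,w;\nu,w')=\Theta\bigl([\kappa]\cF_w\otimes[\nu]\cF_{w'}\bigr)
\subset\ann_K ,
\]
and call this subspace a \emph{piece} of the skein.

\begin{thm}\label{thm:main}
Let $K$ be any field, let $s,v\in K^\times$ with $s^2\ne1$, and let $n,p\ge0$.
\begin{enumerate}
\item[(i)] If $e=\infty$ then $\varphi$ and $\bar\varphi$ are diagonalizable on
$\ann_K^{(n,p)}$. Their eigenvalues, listed with multiplicity, are the
$t_{\lambda,\mu}$ and $\bar t_{\lambda,\mu}$ with $n-|\lambda|=p-|\mu|\ge0$.
\item[(ii)] If $e<\infty$ then $\ann_K^{(n,p)}$ is the direct sum of the pieces
$V(\kappa,w;\nu,w')$ with
\[
n-|\kappa|-ew=p-|\nu|-ew'\ge0 .
\]
Each piece is invariant under both meridian maps. On it
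$\varphi-t_{\kappa,\nu}$ and $\bar\varphi-\bar t_{\kappa,\nu}$ are nilpotent, and
each has type $\tau_w\tau_{w'}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is the known case \cite{MH,HM}. By \eqref{eq:A}, $A_k$ is $[k]h_k$ plus
a polynomial over $\Z[s^{\pm1}]$ in $h_1,\dots,h_{k-1}$. As every $[k]$ is
invertible in $K$, the $Q_\lambda$ specialize to a basis of $\cA_K$, and
Lemma~\ref{lem:theta} applies.

For (ii), Lemma~\ref{lem:theta} and Proposition~\ref{prop:normal} give the
decomposition into invariant pieces. Identify a piece with
$\cF_w\otimes\cF_{w'}$. Since $\{\pm1\}=\pm z$, the same results give
\begin{equation}\label{eq:nil}
\begin{aligned}
\varphi-t_{\kappa,\nu}&=v\,N_{-1}\otimes1+v^{-1}\,1\otimes N_1,\\
\bar\varphi-\bar t_{\kappa,\nu}&=v^{-1}N_1\otimes1+v\,1\otimes N_{-1}.
\end{aligned}
\end{equation}
A non-zero scalar does not change the type of a nilpotent map. So
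$N_1=z(q-1)N$ has type $\tau_w$ on $\cF_w$, by Proposition~\ref{prop:type}.

Because $q\ne1$, the coefficients of $B(u)^{-1}-1$ are homogeneous polynomial
generators of $K[b_1,b_2,\dots]$. In these generators $N_{-1}$ is a non-zero
multiple of the derivation $N$ formed with $q^{-1}$ in place of $q$. This
replacement changes neither $e$ nor $r$, so $N_{-1}$ also has type $\tau_w$ on
$\cF_w$. Both maps in \eqref{eq:nil} therefore have type $\tau_w\tau_{w'}$.
\end{proof}

In particular the sizes of the Jordan blocks do not depend on $v$.

\begin{cor}
The meridian maps are diagonalizable on $\ann_K^{(n,p)}$ if and only if
$e>\max(n,p)$. In characteristic zero their largest Jordan block has size
$1+\lfloor n/e\rfloor+\lfloor p/e\rfloor$.
\end{cor}

\begin{proof}
The greatest weight of a partition of $n$ is $\lfloor n/e\rfloor$. By
\eqref{eq:tau}, $\tau_w$ contains $J_{w+1}$, so the maps \eqref{eq:nil} vanish
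only when $w=w'=0$. In characteristic zero the largest block in
$\tau_w\tau_{w'}$ is $J_{w+w'+1}$.
\end{proof}

In characteristic zero all the blocks can be found by counting partitions.

\begin{cor}
Let $K$ have characteristic zero and $e<\infty$. Let $d(\lambda)$ be the number
of parts of $\lambda^{(1)}$ minus the number of parts of $\lambda^{(0)}$. Let
$m_j(\theta)$ be the number of pairs $(\lambda,\mu)$ with
\[
n-|\lambda|=p-|\mu|\ge0,\qquad t_{\lambda,\mu}=\theta,\qquad
d(\lambda)+d(\mu)=j .
\]
Then $\varphi$ has exactly $m_{j-1}(\theta)-m_{j+1}(\theta)$ Jordan blocks of size
$j$ and eigenvalue $\theta$ on $\ann_K^{(n,p)}$.
\end{cor}

\begin{proof}
The ring homomorphism $J_a\mapsto x^{a-1}+x^{a-3}+\dots+x^{1-a}$ sends the $k$th
numerator in \eqref{eq:tau} to $(1-xu^k)^{-1}(1-x^{-1}u^k)^{-1}$. Hence it sends
$\tau_w$ to $\sum x^{d(\lambda)}$, summed over the partitions of weight $w$ with
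any fixed core. The multiplicity of $J_j$ in a type is the coefficient of
$x^{j-1}$ in its image minus that of $x^{j+1}$. Finally $t_{\lambda,\mu}$ depends
only on the two cores, by \eqref{eq:content}.
\end{proof}

\begin{exmp}
Let $q=-1$, in characteristic other than $2$. Then $\tau_1=J_2$ and
$\tau_2=J_3+J_2$. On the three-dimensional space $\ann_K^{(2,1)}$ the map
$\varphi$ has a block $J_2$ with eigenvalue $\delta+zv^{-1}$ and a block $J_1$ with
eigenvalue $\delta-zv$. The next type depends on the field: $\tau_3$ is
$J_4+J_3+3J_1$ in characteristic $3$, and $J_4+J_3+J_2+J_1$ otherwise.
\end{exmp}

\section{Generalized Hopf Links at a Root of Unity}\label{sec:hopf}

\subsection{Decorated meridians}
For $X\in\ann_K$ let $\Delta_X$ be the map which encircles a diagram by a
meridian decorated with $X$. Then $X\mapsto\Delta_X$ is an algebra homomorphism,
with $\Delta_{A_1}=\varphi$ and $\Delta_{A_{-1}}=\bar\varphi$. The Hopf link
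decorated by $X$ and $X'$ has Homfly polynomial $P(\Delta_XX')$. Over $\Q(s,v)$,
the eigenvalues of $\Delta_{1\otimes p_m}$ and $\Delta_{p_m\otimes1}$ on
$Q_{\lambda,\mu}$ are obtained from $t_{\lambda,\mu}$ and $\bar t_{\lambda,\mu}$ by
replacing $s,v$ with $s^m,v^m$ \cite[\S4]{MS}.

For generic parameters, the theorem of Morton and Hadji says that no decoration
separates more eigenvectors than the single loop. The next result is its
counterpart at a root of unity.

\begin{thm}\label{thm:decor}
Let $K$ have characteristic zero and $e<\infty$. For every $X\in\ann_K$ the map
$\Delta_X$ preserves each piece $V=V(\kappa,w;\nu,w')$ and has a single
eigenvalue $\theta$ there. On $V$ we have
\[
\rank(\Delta_X-\theta)^j\le\rank(\varphi-t_{\kappa,\nu})^j
\qquad\text{for all }j\ge1 .
\]
Moreover $\Delta_X-\theta$ has type $\tau_w\tau_{w'}$ on $V$ if and only if
$(\Delta_X-\theta)^{w+w'}\ne0$ on $V$.
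\end{thm}

\begin{proof}
For $\alpha\in K^{e-1}$ and $j\ge1$ let $O_j(\alpha)$ be the derivation of $\cF$
which kills the $b_k$ and sends $F_i(u)$ to $\alpha_ib(u)^jF_i(u)$. These
derivations commute, and on $\cF_w$ each $N_m$ is a finite sum of them. Define
the \emph{height} of a monomial in $V=\cF_w\otimes\cF_{w'}$ to be its total
number of factors $b_k$. Heights lie between $0$ and $w+w'$, and $O_j(\alpha)$
raises height by $j$.

By \eqref{eq:A}, $\ann_K$ is generated by the specializations of the elements
$\{m\}p_m$ in the two factors. For the element in the second factor,
$\Theta^{-1}\Delta\,\Theta$ equals
\[
v^{-m}-v^m+\{m\}^2\,(v^{-m}\,1\otimes M_m-v^mM_{-m}\otimes1),
\]
and for the other the factors are interchanged. By
Proposition~\ref{prop:normal}, $\Delta_X$ preserves $V$ and acts there as a
polynomial in the operators $O_j(\alpha)\otimes1$ and $1\otimes O_j(\alpha)$.
Thus
\begin{equation}\label{eq:EZ}
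\Delta_X=\theta+E+Z,\qquad E=O_1(\alpha)\otimes1+1\otimes O_1(\alpha'),
\end{equation}
for some vectors $\alpha,\alpha'$, where $Z$ is a sum of products of these
operators, each product raising height by at least $2$.

Choose a basis $\alpha^1,\dots,\alpha^{e-1}$ of $K^{e-1}$, with $\alpha^1=\alpha$
if $\alpha\ne0$, and define $g_{a,k}$ by
$\log F_i(u)=\sum_{a,k}\alpha^a_i\,g_{a,k}u^k$. Then $\cF=K[b_k,g_{a,k}]$, and
$O_j(\alpha^a)$ sends $\sum_kg_{a,k}u^k$ to $b(u)^j$ and kills the other
generators. In particular $O_1(\alpha^1)=\sum_kb_k\,\partial/\partial g_{1,k}$.
Its type does not depend on the non-zero vector $\alpha^1$, so it is the type of
$N=O_1(c)$.

This operator is the raising operator of an action of $\mathfrak{sl}_2$ by
derivations, in which $b_k$ has $\mathfrak{sl}_2$-weight $1$, $g_{1,k}$ has
$\mathfrak{sl}_2$-weight $-1$, and the other generators are invariant. Do the
same in the second factor, using $\alpha'$. The raising operator $E_0$ on $V$
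then has type $\tau_w\tau_{w'}$.

Each $O_j$ raises $\mathfrak{sl}_2$-weights by at least $j$, and $E$ raises them
by $2$. So $E+Z$ raises them by at least $2$. With subscripts denoting sums of
$\mathfrak{sl}_2$-weight spaces, $(E+Z)^j$ maps $V_{\ge1-j}$ into $V_{\ge j+1}$.
Hence
\[
\rank(E+Z)^j\le\dim V_{\le-j}+\dim V_{\ge j+1}=\rank E_0^j .
\]
The last equality holds because both sides equal $\max(d-j,0)$ on the irreducible
module of dimension $d$. This proves the inequality in the theorem.

For the last statement, consideration of heights gives
\[
(E+Z)^{w+w'}=E^{w+w'}=\binom{w+w'}{w}O_1(\alpha)^w\otimes O_1(\alpha')^{w'} .
\]
Suppose this is non-zero. Then $\alpha\ne0$ unless $w=0$, and $\alpha'\ne0$ unless
$w'=0$, so $E=E_0$. Conjugate $E+Z$ by the map which multiplies vectors of height
$h$ by $x^h$, and divide by $x$. The result is a polynomial in $x$ with value $E$
at $x=0$. Semicontinuity of rank gives
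\begin{equation}\label{eq:semi}
\rank(E+Z)^j\ge\rank E^j ,
\end{equation}
so $E+Z$ has the same type as $E_0$. The converse holds because
$\tau_w\tau_{w'}$ contains $J_{w+w'+1}$.
\end{proof}

\begin{cor}
Suppose in addition that $e\ge3$ and $t_{\kappa,\nu}\bar t_{\kappa,\nu}\ne0$. If
$k_1,k_2\ge0$ are not both zero, then the nilpotent part of
$\varphi^{k_1}\bar\varphi^{k_2}$ on $V$ has type $\tau_w\tau_{w'}$.
\end{cor}

\begin{proof}
The part of $N_{\pm1}$ which raises height by one is a non-zero multiple of
$O_1\bigl((q^{\pm i}-1)_i\bigr)$. The two vectors $(q^{\pm i}-1)_i$ are
independent, since their first two coordinates have determinant
$(q-1)(q^{-1}-1)(q^{-1}-q)\ne0$. By \eqref{eq:nil}, both $\alpha$ and $\alpha'$ in
\eqref{eq:EZ} are non-trivial combinations of them. So $E=E_0$.
\end{proof}

\subsection{The Homfly polynomial of $H(k_1,k_2;X)$}
As in \cite{MH}, let $H(k_1,k_2;X)$ be the positive Hopf link decorated by
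$A_1^{k_1}A_{-1}^{k_2}$ and $X$. Chan's link $H(k_1,k_2;n_1,n_2)$ is the case
$X=A_1^{n_1}A_{-1}^{n_2}$. For generic $s$ the Homfly polynomial is a sum of pure
exponentials in $k_1$ and $k_2$. At a root of unity polynomial factors appear,
and we can find their degrees.

\begin{thm}\label{thm:hopf}
Let $K=\C(v)$, and let $s\in\C$ with $s^2$ of finite order $e\ge2$. For $X$ in the
piece $V=V(\kappa,w;\nu,w')$ we have
\[
P(H(k_1,k_2;X))=\sum_{\substack{i+j\le w+w'\\ 0\le i\le k_1,\ 0\le j\le k_2}}
\binom{k_1}{i}\binom{k_2}{j}\,
t_{\kappa,\nu}^{\,k_1-i}\,\bar t_{\kappa,\nu}^{\;k_2-j}\,P_{i,j}(X),
\]
where the $P_{i,j}$ are linear forms on $V$, independent of $k_1$ and $k_2$. The
bound $w+w'$ is attained, since $P_{w+w',0}\ne0$.
\end{thm}

\begin{proof}
Put
$P_{i,j}=P\circ(\varphi-t_{\kappa,\nu})^i(\bar\varphi-\bar t_{\kappa,\nu})^j$.
The maps \eqref{eq:nil} raise height, so $P_{i,j}=0$ for $i+j>w+w'$. The formula
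is then the binomial expansion of $P(\varphi^{k_1}\bar\varphi^{k_2}X)$.

We have $O_1(\alpha)^wf_{1,w}=\alpha_1^wb_1^w$, where $f_{1,0}=1$. Hence the image
of $(\varphi-t_{\kappa,\nu})^{w+w'}$ on $V$ contains
\[
X_0=\Theta(b_1^wQ_\kappa\otimes b_1^{w'}Q_\nu).
\]
Here $Q_\kappa,Q_\nu\in Y$ and $b_1=(q^e-1)Q_{(e)}/(1-q^{-1})$ are regarded as
elements of $\cA_{R_e}$. It remains to show that $P(X_0)\ne0$.

The map $P$ is multiplicative, and $P(A_{\pm k})=v^{1-k}\delta$. The coefficients
of $\Theta$ do not involve $v$, and $\Theta-1$ lowers total degree. So for
$d=|\kappa|+|\nu|+e(w+w')$ the coefficient of $v^{-d}$ in $P(X_0)$ is
\[
\chi(b_1)^{w+w'}\chi(Q_\kappa)\chi(Q_\nu),
\]
where $\chi$ is the homomorphism $A_k\mapsto z^{-1}$. By \eqref{eq:A},
$\chi(p_k)=1/\{k\}$ for generic $s$. The hook formula \cite[I.3, Example 2]{Mac}
then gives $\chi(Q_\lambda)=\prod s^{j-i}/\{\mathrm{hl}(i,j)\}$, where $(i,j)$
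runs over the cells of $\lambda$ and $\mathrm{hl}$ is the hook length. A core has
no hook length divisible by $e$. The partition $(e)$ has exactly one, and the
resulting simple pole is cancelled by $q^e-1$. So $\chi(b_1)$, $\chi(Q_\kappa)$
and $\chi(Q_\nu)$ are all non-zero at the given $s$.
\end{proof}

\begin{rem}
The eigenvector $X_0$ ends the longest Jordan chain in $V$. When only one
orientation is present it is, up to a scalar, the limit of $[e]^wQ_\lambda$ found
in \cite{KM}.
\end{rem}

\begin{exmp}
Let $s^2=-1$. The element $A_1^2$ lies in the piece $V(\emptyset,0;\emptyset,1)$,
on which both eigenvalues equal $\delta$. So $P(H(k_1,k_2;2,0))$ is determined by
its values at $(k_1,k_2)=(0,0),(1,0),(0,1)$. These are $\delta^2$,
$\delta(\delta+zv^{-1})^2$ and $\delta(\delta-zv)^2$. Using $z^2=-4$ we obtain
\[
P(H(k_1,k_2;2,0))=\delta^{k_1+k_2}
\bigl(\delta^2-2k_1(1+v^{-2})-2k_2(1+v^2)\bigr).
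\]
\end{exmp}

\subsection{A final remark}
Theorem~\ref{thm:main} holds over every field, but the inequality of
Theorem~\ref{thm:decor} can fail in positive characteristic. Let $K$ be the
algebraic closure of $\FF_7(v)$ and let $s=2$, so that $e=3$ and $r=7$. Take
$X=A_1+A_{-1}$ and $V=V(\emptyset,0;\emptyset,7)$. By \eqref{eq:nil}, the map
$\Delta_X=\varphi+\bar\varphi$ has the form \eqref{eq:EZ} on $V\cong\cF_7$, with
$E=O_1(\alpha)$ and
\[
\alpha_i=(1-q^{-1})\bigl(v^{-1}s(q^i-1)-vs^{-1}(q^{-i}-1)\bigr).
\]
The ratio $\alpha_1/\alpha_2$ is a non-constant function of $v$, so it is not in
$\FF_7$.

Repeat the proof of Proposition~\ref{prop:type} with $\alpha$ in place of $c$. By
\eqref{eq:frob}, $x_7$ is now the seventh power of a linear form independent of
$x_1$, so $K[f_{i,k}]$ is free over the polynomial ring $K[x_1,\dots,x_7]$. The
type of $E$ is therefore $\tau_7+J_2-2J_1$. Inequality \eqref{eq:semi} holds in
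every characteristic, and it gives
$\rank(\Delta_X-\theta)>\rank(\varphi-\delta)$ on $V$.

\end{document}
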